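\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\p}[1]{\left( #1 \right)^{\langle p-1 \rangle}}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\title[Ground State Representation via Divided Differences]{The Non-Local Quasi-Linear Ground State Representation via Divided Differences}
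\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fischer's ground state representation for $p$-Schr\"odinger operators on locally summable graphs, for all $p>1$. On each edge, the remainder in Picone's inequality turns out to be the quadratic remainder of the linear theory times a second divided difference of $\abs{\cdot}^{p}$. One application of the mean value theorem then yields the upper and the lower bound together.
\\[4mm]
\noindent 2020 {\em Mathematics Subject Classification.}
Primary 39A12; Secondary 26D07, 31C20, 31C45.
\end{abstract}

\maketitle

\section{Introduction}

A ground state representation compares the energy of a product $u\phi$ with a sum of non-negative terms in which $u$ and $\phi$ are differentiated separately. For linear Schr\"odinger operators it is an identity, see \cite{KPP20} for graphs. For local $p$-Schr\"odinger operators it is a two-sided estimate, due to Pinchover, Tertikas and Tintarev \cite{PTT08}.

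In the non-local setting, Frank and Seiringer \cite{FS08} obtained a lower bound with remainder for $p\geq 2$. A lower bound for $1<p<2$ is given in \cite{DK23}, and related Picone inequalities can be found in \cite{BF14}.

The two-sided estimate on graphs for all $p>1$ is the main theorem of Fischer's paper \cite[Theorem~3.1]{Fis23}, where it is the basis of a criticality theory. For recent applications see \cite{DKP25, FN26}, which quote it from there. Its proof, the only one we are aware of, rests on an elementary equivalence \cite[Lemma~3.8]{Fis23} whose verification fills several pages. It treats three ranges of a real parameter, and mostly separates upper from lower bounds and $p<2$ from $p>2$.

Here, we prove the same theorem without these distinctions, see Theorem~\ref{thm:GSR}. The new ingredient is the identity \eqref{eq:identity}, which expresses the Picone remainder through the second divided difference of $\abs{\cdot}^p$ at the three points
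\[
u(x)\phi(x)-u(y)\phi(y),\qquad \phi(x)\bigl(u(x)-u(y)\bigr),\qquad \phi(y)\bigl(u(x)-u(y)\bigr).
\]
A divided difference is symmetric in its points, so we may scale the one of largest modulus to $1$. What remains is a positive continuous function on $[-1,1]$. Only one-variable calculus is used.

In Section~\ref{sec:setting}, we fix the notation and prove Green's formula. The theorem is stated in Subsection~\ref{sec:statement} and related to earlier work in Subsection~\ref{sec:remarks}. Its proof occupies Subsections~\ref{sec:elementary} and~\ref{sec:proof}.

\section{Setting the Stage}\label{sec:setting}

We keep the notation of \cite{Fis23}. Throughout, $p>1$, and $A\asymp B$ means that $C^{-1}B\leq A\leq CB$ with a constant $C>0$ \emph{depending only on $p$}.

\subsection{Graphs and Operators}
A \emph{graph} over a set $X$ is a symmetric function $b\colon X\times X\to[0,\infty)$ which vanishes on the diagonal and satisfies $\sum_{y\in X}b(x,y)<\infty$ for every $x\in X$. Neither connectedness nor local finiteness is needed. We also fix a measure $m\colon X\to(0,\infty)$ and a potential $c\colon X\to\RR$.

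Put $\nabla_{x,y}f=f(x)-f(y)$ and $t^{\langle p-1\rangle}=\abs{t}^{p-1}\sgn(t)$. For $V\subseteq X$, let $C_c(V)$ consist of the functions $X\to\RR$ whose support is a finite subset of $V$, and let
\[
F(V)=\Bigl\{f\colon X\to\RR \;:\; \sum_{y\in X}b(x,y)\abs{\nabla_{x,y}f}^{p-1}<\infty\text{ for all }x\in V\Bigr\}.
\]
The \emph{$p$-Schr\"odinger operator} acts on $f\in F(V)$ by
\[
Hf(x)=\frac{1}{m(x)}\sum_{y\in X}b(x,y)\p{\nabla_{x,y}f}+\frac{c(x)}{m(x)}\p{f(x)},\qquad x\in V.
\]

\subsection{The Energy Functional and Green's Formula}
The \emph{energy} of $\psi\in C_c(X)$ is
\[
h(\psi)=\frac12\sum_{x,y\in X}b(x,y)\abs{\nabla_{x,y}\psi}^p+\sum_{x\in X}c(x)\abs{\psi(x)}^p.
\]
It is finite because $b$ is locally summable. For $f\in F(V)$ and $\psi\in C_c(V)$, we write $\ip{Hf}{\psi}=\sum_{x\in V}Hf(x)\psi(x)m(x)$. The next formula is standard.

\begin{lemma}[Green's formula]\label{lem:Green}
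For $f\in F(V)$ and $\psi\in C_c(V)$, we have, with absolutely convergent sums,
\[
\ip{Hf}{\psi}=\frac12\sum_{x,y\in X}b(x,y)\p{\nabla_{x,y}f}\nabla_{x,y}\psi+\sum_{x\in X}c(x)\p{f(x)}\psi(x).
\]
\end{lemma}
\begin{proof}
The sum $\sum_{x,y}b(x,y)\p{\nabla_{x,y}f}\psi(x)$ converges absolutely, since only finitely many $x$ contribute and they lie in $V$. Exchanging $x$ and $y$ shows that it equals $-\sum_{x,y}b(x,y)\p{\nabla_{x,y}f}\psi(y)$. Average the two expressions and add the potential term.
\end{proof}

\section{The Ground State Representation}\label{sec:GSR}

\subsection{The Statement}\label{sec:statement}
Given $u\colon X\to[0,\infty)$ and $\phi\colon X\to\RR$, we set
\[
Q_{x,y}=u(x)u(y)(\nabla_{x,y}\phi)^2,\qquad
M_{x,y}=Q_{x,y}^{1/2}+\frac{\abs{\phi(x)}+\abs{\phi(y)}}{2}\abs{\nabla_{x,y}u}.
\]
The \emph{simplified energy} of \cite{Fis23} is
\[
h_u(\phi)=\sum_{x,y\in X}b(x,y)\,Q_{x,y}M_{x,y}^{p-2},
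\]
where a summand is read as zero whenever $Q_{x,y}=0$.

\begin{theorem}[Ground state representation, {\cite[Theorem~3.1]{Fis23}}]\label{thm:GSR}
For every $p>1$, $V\subseteq X$ and $0\leq u\in F(V)$,
\begin{equation}\label{eq:GSR}
h(u\phi)-\ip{Hu}{u\abs{\phi}^p}\asymp h_u(\phi),\qquad \phi\in C_c(V).
\end{equation}
If $p=2$, the left-hand side is equal to $\frac12h_u(\phi)$.
\end{theorem}

Two further functionals appear in applications, the second only for $p\geq2$:
\begin{align*}
h_{u,1}(\phi)&=\sum_{x,y\in X}b(x,y)\,Q_{x,y}^{p/2},\\
h_{u,2}(\phi)&=\sum_{x,y\in X}b(x,y)\,Q_{x,y}\Bigl(\frac{\abs{\phi(x)}+\abs{\phi(y)}}{2}\abs{\nabla_{x,y}u}\Bigr)^{p-2}.
\end{align*}

\begin{corollary}[{\cite[Corollary~3.2]{Fis23}}]\label{cor:GSR}
There is $c_p>0$, depending only on $p$, such that the left-hand side of \eqref{eq:GSR} is at most $c_ph_{u,1}(\phi)$ if $p\leq2$, and at least $c_ph_{u,1}(\phi)$ if $p\geq2$. For $p\geq2$, it is moreover $\asymp h_{u,1}(\phi)+h_{u,2}(\phi)$.
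\end{corollary}

\subsection{Some Remarks on the Result and Its Proof}\label{sec:remarks}

\begin{remark}[Normalisation]
As in \cite{Fis23}, the functional $h$ carries a factor $1/2$ while $h_u$ does not. The equality stated there for $p=2$ must therefore be read with this factor, in agreement with the value $c_2=1/2$ in \cite[Remark~3.4]{Fis23}.
\end{remark}

\begin{remark}[Relation to the non-local literature]
The scheme of summing a pointwise estimate by means of Green's formula is that of \cite{FS08, Fis23}. Those papers order the two values of $u$ and pass to the variables $t=u(y)/u(x)$ and $a=\phi(x)/\phi(y)$. Fischer then proves
\[
\abs{a-t}^p-(1-t)^{p-1}(\abs{a}^p-t)\asymp t(a-1)^2(\abs{a-t}+1-t)^{p-2}
\]
for $a\in\RR$ and $t\in[0,1]$, and converts the last factor into $M_{x,y}^{p-2}$ by a second case analysis. For $1<p<2$ the lower bound has an earlier source, named in the discussion after \cite[Lemma~3.8]{Fis23}. Proposition~\ref{prop:pointwise} below replaces both steps.

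That Picone's inequality comes from the convexity of $\abs{\cdot}^p$ is well known \cite{FS08, BF14}, and so are quantified forms of this convexity, see e.g.\ \cite{Lin90, BPZ22}. Divided differences are classical, see \cite{dB05}. We have not seen them used for the Picone remainder.
\end{remark}

\begin{remark}[Relation to the local case]
The proof of \cite[Lemma~2.2]{PTT08} combines the Picone identity of \cite{AH98} with a two-sided estimate for the Taylor remainder of $\abs{\cdot}^p$ between the points $\phi\nabla u$ and $\nabla(u\phi)$. On an edge, $\phi\nabla u$ has two counterparts, $\phi(x)\nabla_{x,y}u$ and $\phi(y)\nabla_{x,y}u$. Keeping both turns the Taylor remainder into a divided difference. The mean value theorem leads back to the Taylor remainder, and the last step in the proof of Lemma~\ref{lem:D} is the scalar case of that familiar estimate.
\end{remark}

\subsection{An Elementary Equivalence}\label{sec:elementary}
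For $z=(z_0,z_1,z_2)\in\RR^3$ with pairwise distinct entries, put $\norm{z}=\max_i\abs{z_i}$ and let
\[
D(z)=\frac{\abs{z_0}^p}{(z_0-z_1)(z_0-z_2)}+\frac{\abs{z_1}^p}{(z_1-z_0)(z_1-z_2)}+\frac{\abs{z_2}^p}{(z_2-z_0)(z_2-z_1)}
\]
be the second divided difference of $\abs{\cdot}^p$.

\begin{lemma}\label{lem:D}
We have $D(z)\asymp\norm{z}^{p-2}$. If $p=2$, then $D(z)=1$.
\end{lemma}
\begin{proof}
Both $D(z)$ and $\norm{z}^{p-2}$ are invariant under permutations of the entries, and both are multiplied by $\abs{\lambda}^{p-2}$ when $z$ is multiplied by $\lambda\neq0$. So we may assume that $z_0=1$ and $z_1,z_2\in[-1,1)$. Then
\[
D(z)=\frac{g(z_1)-g(z_2)}{z_1-z_2},\qquad\text{where}\quad g(s)=\frac{1-\abs{s}^p}{1-s}.
\]
By the mean value theorem, $D(z)$ is a value of
\[
g'(s)=\frac{1-\abs{s}^p-p\,s^{\langle p-1\rangle}(1-s)}{(1-s)^2},\qquad s\in[-1,1).
\]
This function is continuous, it is positive since $\abs{\cdot}^p$ is strictly convex, and it tends to $p(p-1)/2$ as $s\to1$ by L'H\^opital's rule. It thus extends to a positive continuous function on $[-1,1]$, whence $g'\asymp1$. For $p=2$, we have $g(s)=1+s$ and $g'=1$.
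\end{proof}

\subsection{Proof of the Representation}\label{sec:proof}
The \emph{Picone remainder} of $u\geq0$ and $\phi$ is
\[
R_{x,y}=\abs{\nabla_{x,y}(u\phi)}^p-\p{\nabla_{x,y}u}\nabla_{x,y}(u\abs{\phi}^p).
\]

\begin{proposition}[Pointwise representation]\label{prop:pointwise}
For all $x,y\in X$, we have $R_{x,y}\asymp Q_{x,y}M_{x,y}^{p-2}$, with equality if $p=2$.
\end{proposition}
\begin{proof}
We drop the indices $x,y$. If $Q=0$, that is, if one of $u(x)$, $u(y)$, $\nabla\phi$ vanishes, then the two terms of $R$ cancel and both sides are zero. If $\nabla u=0$, then both sides equal $Q^{p/2}$. Otherwise, the numbers
\[
z_0=\nabla(u\phi),\qquad z_1=\phi(x)\nabla u,\qquad z_2=\phi(y)\nabla u
\]
are pairwise distinct, because
\[
z_0-z_1=u(y)\nabla\phi,\qquad z_0-z_2=u(x)\nabla\phi,\qquad z_1-z_2=(\nabla u)(\nabla\phi).
\]
These formulas also give $Q=(z_0-z_1)(z_0-z_2)$ and
\begin{equation}\label{eq:identity}
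\begin{aligned}
Q\,D(z)&=\abs{z_0}^p-\frac{(z_0-z_2)\abs{z_1}^p-(z_0-z_1)\abs{z_2}^p}{z_1-z_2}\\
&=\abs{z_0}^p-\frac{\abs{\nabla u}^p}{\nabla u}\bigl(u(x)\abs{\phi(x)}^p-u(y)\abs{\phi(y)}^p\bigr)=R.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:D}, $R\asymp Q\norm{z}^{p-2}$, and $R=Q$ if $p=2$. It remains to see that $\norm{z}\asymp M$. Since
\[
M=\sqrt{\abs{z_0-z_1}\abs{z_0-z_2}}+\frac{\abs{z_1}+\abs{z_2}}{2},
\]
we have $M\leq3\norm{z}$. Conversely, the smaller of $\abs{z_0-z_1}$ and $\abs{z_0-z_2}$ is at most their geometric mean $Q^{1/2}$, so that $\norm{z}\leq Q^{1/2}+\abs{z_1}+\abs{z_2}\leq2M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GSR}]
Apply Lemma~\ref{lem:Green} with $f=u$ and $\psi=u\abs{\phi}^p\in C_c(V)$, and subtract the result from $h(u\phi)$. The potential terms cancel, leaving the absolutely convergent sum
\[
h(u\phi)-\ip{Hu}{u\abs{\phi}^p}=\frac12\sum_{x,y\in X}b(x,y)R_{x,y}.
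\]
Both assertions now follow from Proposition~\ref{prop:pointwise}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GSR}]
Since $M_{x,y}\geq Q_{x,y}^{1/2}$, we have $h_u\leq h_{u,1}$ for $p\leq2$ and $h_u\geq h_{u,1}$ for $p\geq2$. For $p\geq2$ and $\alpha,\beta\geq0$, both $(\alpha+\beta)^{p-2}$ and $\alpha^{p-2}+\beta^{p-2}$ are $\asymp\max\{\alpha,\beta\}^{p-2}$, with $0^0=1$. Taking for $\alpha,\beta$ the two summands of $M_{x,y}$ gives $h_u\asymp h_{u,1}+h_{u,2}$. Now apply Theorem~\ref{thm:GSR}.
\end{proof}

\begin{remark}[Explicit constants]
The proof shows that \eqref{eq:GSR} holds with lower constant $\frac12\,3^{-\abs{p-2}}\inf g'$ and upper constant $\frac12\,3^{\abs{p-2}}\sup g'$. On $(0,1)$, the formula $g(s)=p\int_0^1(r+(1-r)s)^{p-1}\,\mathrm{d}r$ shows that $g'$ is monotone, so it lies between $g'(0)=1$ and $p(p-1)/2$. On $[-1,0]$, the numerator of $g'(s)$ equals $1+p\abs{s}^{p-1}+(p-1)\abs{s}^p\in[1,2p]$, and the denominator lies in $[1,4]$. Hence,
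\[
\min\Bigl\{\frac14,\frac{p(p-1)}2\Bigr\}\leq g'\leq\max\Bigl\{2p,\frac{p(p-1)}2\Bigr\}.
\]
\end{remark}

\begin{remark}[Operators on $\RR^d$]
Proposition~\ref{prop:pointwise} involves only the four numbers $u(x),u(y),\phi(x),\phi(y)$. It therefore also supplies the pointwise estimate on which the Euclidean version of the representation in \cite[Section~4]{Fis23} is built. We do not repeat the regularisation of the kernel used there.
\end{remark}

\end{document}
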